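\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\title{A Torelli theorem for Iwasawa cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Iw}{\mathrm{Iw}}
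\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\dif}{\mathrm{dif}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Let $L/\Q_p$ have degree $d\geq5$. We prove that a lattice in a de Rham representation of $G_L$ is determined by its Iwasawa cohomology along a Lubin--Tate $\Z_p^d$-extension, together with the Bloch--Kato subgroups of its twists. In fact every map of Iwasawa modules which respects these subgroups is a linear combination, over the Iwasawa algebra, of Galois equivariant maps. For every $L\neq\Q_p$ and arbitrary $(\varphi,\Gamma)$-modules we prove an analogous full faithfulness theorem, with the Lubin--Tate periods in place of the Bloch--Kato subgroups.
\end{abstract}

\section*{Introduction}

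Iwasawa theory replaces a Galois representation by the cohomology of its twists along a tower of fields. At a place above $p$ it keeps two things: the local Iwasawa cohomology, and the Bloch--Kato subgroups of its specialisations, which serve as local conditions for Selmer groups. We ask how much of the representation survives.

Let $L/\Q_p$ be of degree $d$ and let $\log\colon L^\times\to L$ be the logarithm with $\log p=0$. Its image $\Gamma\cong\Z_p^d$ is the largest torsion-free quotient of $L^\times/p^{\Z}$, so it is the Galois group of an abelian extension $L_\infty/L$. If $L$ is unramified, this is the $\Z_p^d$-extension inside the Lubin--Tate tower of the uniformiser $p$. Let $E/\Q_p$ be finite and $\Lambda=o_E[[\Gamma]]$. For a $G_L$-stable lattice $T$ in an $E$-linear representation $V$ put
$$H^1_{\Iw}(T)=H^1(L,T\otimes\Lambda),$$
where $G_L$ acts on $\Lambda$ by the tautological character. For all but finitely many characters $\chi$ of $\Gamma$, the fibre of this module at $\chi$ is $H^1(L,V(\chi))$.

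Much work has gone into computing such modules from $V$. Schneider and Venjakob \cite{SV} describe Lubin--Tate Iwasawa cohomology by a $\psi$-operator. For $L$-analytic $(\varphi_L,\Gamma_L)$-modules, Steingart \cite{Ste} relates the complexes $c\Psi-1$ to the cohomology of the family of all analytic twists, and proves that they are perfect in the trianguline case. M.~Schneider and Steingart \cite{SS} have since proved perfectness in general, determined the rank, and shown that classical Iwasawa cohomology generates its analytic counterpart. As abstract modules, these objects record little more than $\dim V$. We go in the opposite direction and recover the representation.

Let $V,V'$ be de Rham. Call a $\Lambda$-linear map $H^1_{\Iw}(T)\to H^1_{\Iw}(T')$ a \textbf{Bloch--Kato map} if, for all but finitely many de Rham characters $\chi$ of $\Gamma$, its fibre at $\chi$ sends $H^1_f(L,V(\chi))$ into $H^1_f(L,V'(\chi))$.

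\begin{introtheorem}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $d\geq5$ and let $T,T'$ be lattices in de Rham representations of $G_L$. The natural map
$$\Lambda\otimes_{o_E}\Hom_{G_L}(T,T')\longrightarrow\Hom_\Lambda\big(H^1_{\Iw}(T),H^1_{\Iw}(T')\big)$$
is injective, and its image is the module of Bloch--Kato maps.
\end{introtheorem}

There is no condition on $p$, the weights, the dimension or the ramification. In particular the Iwasawa module with its Bloch--Kato subgroups determines $T$. The same holds over every $p$-adic field if one uses the tower of a large enough finite extension (Corollary \ref{cor:all}).

Some hypothesis on $L$ is needed. Let $L=\Q_p$ and let $V,V'$ be distinct non-trivial unramified characters. Their Iwasawa modules have rank one, and $H^1_f$ is zero or everything according to the weight of $\chi$. So every $\Lambda$-linear map is a Bloch--Kato map. We do not settle Theorem \ref{intro:main} for $2\leq d\leq4$; see Section \ref{sec:small}.

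The proof has two halves. The first takes place over the algebra $\cD$ of locally $\Q_p$-analytic distributions on $\Gamma$ and recovers the $(\varphi,N,G_L)$-module of $V$. The second shows that the bounded classes inside $\cD\otimes_\Lambda H^1_{\Iw}(T)$ recover the Hodge filtration.

\begin{introtheorem}[cf.\ Proposition \ref{prop:BK} and Theorem \ref{thm:analytic}]\label{intro:an}
Let $d\geq 5$. Every $\cD$-linear Bloch--Kato map $\cD\otimes_\Lambda H^1_{\Iw}(T)\to\cD\otimes_\Lambda H^1_{\Iw}(T')$ is a $\cD$-linear combination of the meromorphic maps induced by morphisms of the unfiltered $(\varphi,N,G_L)$-modules of $V$ and $V'$.
\end{introtheorem}

Behind this lies a difference structure. For a $(\varphi,\Gamma)$-module $M$, the groups $H^1(M(\delta))$ form a coherent sheaf $\cH_{\cT}(M)$ on the variety $\cT$ of characters of $L^\times$. It is the $\Q_p$-analytic counterpart of the complexes of \cite{Ste}, for all constants $c$ at once. Each embedding $\sigma$ of $L$ is a point $x_\sigma$ of $\cT$, and its Lubin--Tate period $t_\sigma$ gives a map $x_\sigma^*\cH_\cT(M)\to\cH_\cT(M)$. We call $\cH_\cT(M)$ with these $d$ maps the \textbf{Mellin transform} of $M$, by analogy with \cite{LS}.

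\begin{introtheorem}[cf.\ Theorem \ref{thm:mellin}]
If $L\neq\Q_p$, the Mellin transform is fully faithful on all $(\varphi,\Gamma)$-modules over the Robba ring of $L$, and hence on all $p$-adic representations of $G_L$.
\end{introtheorem}

In all three theorems, a map $f$ of Iwasawa modules has local components $f_\sigma$ along the hypersurfaces where $t_\sigma$ degenerates. Once $f_\sigma$ is known to be a single analytic function, a variant of Berger's argument for universal norms \cite{Ber05} turns it into a morphism. For Bloch--Kato maps the main work is to interpolate $f_\sigma$. We compare the components at different embeddings and then use a $p$-adic analogue of Siciak's theorem on separately analytic functions \cite{Sic}. Conditions at a single embedding go back to Ding \cite{Din}. The estimates in Section \ref{sec:bounded} refine the analysis of $M^{\psi=0}$ in \cite{Col,KPX}.

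\section{Preliminaries}

From now on $d\geq2$. Our statements can be checked after a finite extension of $E$, and we enlarge $E$ whenever convenient. In particular $\Sigma=\Hom(L,E)$ has $d$ elements, and Jordan--H\"older factors may be assumed absolutely simple.

\subsection{Character varieties}
The rigid group $\cT$ has dimension $d+1$. The weights $w_\sigma\in\cO(\cT)$ are defined by $\delta(x)=\exp(\sum_\sigma w_\sigma(\delta)\sigma(\log x))$ for $x$ near $1$. For $j\in\Z^\Sigma$ put $x^j=\prod x_\sigma^{j_\sigma}$.

The characters of $\Gamma$ form an open polydisc $\cW\subset\cT$, the union of the closed polydiscs $\cW_r=\{|\chi-1|\leq r\}$. We have $\cD=\cO(\cW)$ and put $F=\Frac\cD$. A point of $\cW$ is de Rham if and only if its weights are integers. \textbf{Almost all} means ``outside a proper closed analytic subset of $\cW$''. For $S\subsetneq\Sigma$ and $c\in\Z^S$ put
$$Y_{S,c}=\{\chi\in\cW: w_\sigma(\chi)=c_\sigma\text{ for all }\sigma\in S\}.$$
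For $S=\{\sigma\}$ we write $Y_{\sigma,k}$.

\begin{lem}\label{lem:dense}
The space $Y_{S,c}$ is smooth and irreducible. For any infinite sets $I_\rho\subset\Z$ ($\rho\notin S$), its points with $w_\rho\in I_\rho$ for all $\rho\notin S$ are Zariski dense.
\end{lem}
\begin{proof}
The weight map $\cW\to\mathbb A^\Sigma$ is an \'etale homomorphism. It is surjective, since $\exp(\sum k_\sigma\sigma)$ is a character of $p^n\Gamma$ for large $n$ and extends to $\Gamma$. The curve $Y_{\Sigma\setminus\{\rho\},0}$ is a quotient of the variety of locally $\rho$-analytic characters of a fractional ideal containing $\Gamma$, which is a form of the open disc \cite{ST01}. Multiplication maps the product of these curves, for $\rho\notin S$, onto $Y_{S,0}$. So $Y_{S,0}$ and its translates are geometrically connected.

For the density we may assume that each $I_\rho$ lies in one class modulo $p^m$, with $m$ large. For suitable $\chi_0$, the map $k\mapsto\chi_0\exp(p^m\sum_{\rho\notin S}k_\rho\rho)$ is an open immersion of the closed unit polydisc into $Y_{S,c}$, and our points contain the image of a product of infinite subsets of $\Z$. No non-zero element of a Tate algebra vanishes on such a product.
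\end{proof}

Let $\cW_0$ be the disc of characters of $\Gamma_0=\Gamma\cap\Q_p$, and put $F_0=\Frac\cO(\cW_0)$. Restriction gives a map $\cW\to\cW_0$. The group $B=\log^{-1}(\Q_p)$ contains $\Q_p^\times$ with finite index. Therefore
$$J=\{j\in\Z^\Sigma: x^j\text{ is trivial on }B\}$$
has finite index in $\{j:\sum j_\sigma=0\}$. It acts on $\cW$, over $\cW_0$, by translation by $x^j$. Let $J_S$ be the kernel of $J\to\Z^S$.

\begin{lem}\label{lem:constants}
Let $d\geq5$ and $|S|\leq2$.
\begin{enumerate}
\item $J$ permutes the $Y_{S,c}$, $c\in\Z^S$, transitively.
\item The orbits of $J_S$ are Zariski dense in the fibres of $Y_{S,c}\to\cW_0$, and $(\Frac\cO(Y_{S,c}))^{J_S}=F_0$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $L\setminus\Q_p$ has the same image under at most $d/2<d-2$ embeddings. Hence
\begin{equation}\label{eq:five}
\text{if $y\in L$ has the same image under all $\rho\notin S$, then $y\in\Q_p$.}
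\end{equation}
So the $x^j$ with $\sum j_\sigma=0$ and $j|_S=0$ separate the points of the finite group $B/\Q_p^\times$, and give all its characters. It follows that $J\to\Z^S$ is surjective. This is (1).

For (2) we may take $c=0$; write $Y=Y_{S,0}$. The ring $\cO(Y)$ is dual to the algebra $C$ of functions on $\Gamma$ which are locally power series in the $\rho(y)$, $\rho\notin S$. Translation by $x^j$ is dual to multiplication by $x^j\in C$. Let $J'\subset J_S$ have finite index. By \eqref{eq:five}, the common zero set of the $x^j-1$, $j\in J'$, is $\Gamma_0$. Near $\Gamma_0$ these functions are units times linear forms which span the differences $\rho(y)-\rho'(y)$. So they generate the ideal of $\Gamma_0$ in $C$, and $\cO(Y)^{J'}=\cO(\cW_0)$.

The same argument for $\Gamma/\Gamma_0$ shows that the $J'$-invariant functions on $Y^0=\ker(Y\to\cW_0)$ are constant. The identity component of $Y^0$ is stable under some $J'$, so $Y^0$ is connected. The weights of the $x^j$, $j\in J_S$, span its Lie algebra, so these points are Zariski dense in $Y^0$.

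The polar divisor of an invariant meromorphic function $g$ on $Y$ is therefore a sum of fibres of the smooth map $Y\to\cW_0$. Every closed disc in $\cW_0$ lies in the image of an affinoid of $Y$. This is clear for a small disc around $1$, and follows in general by taking $p^n$-th roots, since $Y$ contains the torsion of $\cW$. So the polar divisor is pulled back from a divisor on $\cW_0$, which is the divisor of a function $b$ by \cite{Laz}. Then $bg\in\cO(Y)^{J_S}=\cO(\cW_0)$.
\end{proof}

\subsection{Cohomology of twists}
We use $(\varphi,\Gamma)$-modules over the cyclotomic Robba ring $\cR$ of $L$ with coefficients in $E$, and put $\Gamma_\cyc=\Gal(L(\mu_{p^\infty})/L)$. They are projective unless called torsion. We recall the following from \cite[\S\S4.4, 6.2]{KPX}.

The cohomology of an affinoid family is a perfect complex in degrees $[0,2]$. It commutes with derived base change, satisfies Tate duality, and has Euler characteristic $-d\cdot\rk M$. The modules of rank one are the $\cR(\delta)$. Up to a unit $t=\prod_\sigma t_\sigma$, and we fix isomorphisms $t_\sigma\cR\cong\cR(x_\sigma)$. The non-zero submodules of $\cR(\delta)$ are the $t^j\cR(\delta)$ with $j\in\Z_{\geq0}^\Sigma$, where $t^j=\prod t_\sigma^{j_\sigma}$.

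Let $X$ be $\cT$, or $\cW$ if $d\geq3$. Let $\cH^i_X(M)$ be the cohomology sheaves of the twist of $M$ by the universal character of $X$, and write $\cH_X=\cH^1_X$. Over the disc $\cW_\cyc\subset\cW$ of characters of the cyclotomic $\Z_p$-extension, the global sections of the analogous $\cH^1$ form a functorial direct summand of $M^{\psi=1}$. For $M=D_{\mathrm{rig}}(V)$, the global sections of $\cH_\cW(M)$ are $\cD\otimes_\Lambda H^1_\Iw(T)$ by \cite[\S\S1--2]{Pot}.

\begin{lem}\label{lem:reflexive}
The $\delta$ with $H^0(M(\delta))\neq0$ or $H^2(M(\delta))\neq0$ form a discrete subset of $\cT$, which meets $\cW$ in a finite set. Outside it, $\cH_X(M)$ is locally free of rank $d\cdot\rk M$ with fibres $H^1(M(\delta))$. Moreover $\cH^0_X(M)=0$ and $\cH_X(M)$ is reflexive.
\end{lem}
\begin{proof}
Take a filtration of $M$ by saturated submodules which cannot be refined over any extension of $E$. Let $\cR(\delta_i)$ be its graded pieces of rank one. If $H^0(M(\delta))\neq0$, then $\delta^{-1}=\delta_ix^j$ for some $i$ and some $j\geq0$. The value $\delta(p)$ determines $\sum j_\sigma$, and it is $1$ on $\cW$. With duality and base change this gives all claims but the last.

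Locally represent the cohomology by free modules $P^0\hookrightarrow P^1\to P^2$. The quotient $P^1/P^0$ has projective dimension at most one and is locally free outside codimension $\dim X\geq3$. So it is reflexive, and so is the kernel of its map to $P^2$.
\end{proof}

The same argument shows that $H^0(M[1/t](\chi))=0$ for $\chi\in\cW$, unless $s(\chi)=\sum w_\sigma(\chi)$ lies in a certain finite set. This also holds for the Tate dual of $M(\chi)$. Given finitely many modules, we call $\chi$ \textbf{regular} if $s(\chi)$ avoids these finite sets for the modules and their subquotients. At a regular point, $H^0$ and $H^2$ vanish for all $t^jM$, $j\in\Z^\Sigma$.

We shall also use the following d\'evissage. Given filtered vector spaces $U_\bullet$ and $U'_\bullet$, filter $\Hom(U,U')$ by the subspaces of maps which kill $U_{a-1}$ and send $U_a$ into $U'_b$. The graded pieces are the $\Hom(\mathrm{gr}_aU,\mathrm{gr}_bU')$.

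\begin{lem}\label{lem:devissage}
Let $\Phi$ be an exact faithful $k$-linear functor from an abelian category to vector spaces over an extension $K$ of $k$. Let $P,P'$ be objects of finite length whose simple subquotients have endomorphism ring $k$. Then $K\otimes_k\Hom(P,P')\to\Hom_K(\Phi P,\Phi P')$ is injective.
\end{lem}
\begin{proof}
Use Jordan--H\"older filtrations. The induced filtration of $\Hom(P,P')$ has graded pieces of dimension at most one. So the leading terms of an adapted basis lie in distinct graded pieces.
\end{proof}

\subsection{Localisation and de Rham modules}
For large $n$, the sections of $M$ over a fixed annulus have localisations $\iota_{n,\sigma}(m)$ in a finite free module over $(L(\mu_{p^n})\otimes_{L,\sigma}E)[[t]]$. The maps $\iota_{n,\sigma}$ are $\Gamma_\cyc$-equivariant and satisfy
\begin{equation}\label{eq:iota}
\iota_{n+1,\sigma}\circ\varphi=\iota_{n,\sigma},\qquad \iota_{n,\sigma}\circ\psi=p^{-1}\operatorname{Tr}\circ\,\iota_{n+1,\sigma};
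\end{equation}
see \cite{Ber02,Nak}. Let $M^\dif_\sigma$ be the union of these modules over $n$.

Let $\cN$ be the category of de Rham modules with all weights zero. By \cite{Ber02,Ber08} it is equivalent to the abelian category of $(\varphi,N,G_L)$-modules. For $N\in\cN$ let $D_\sigma(N)$ be the $\sigma$-component of $D_{\mathrm{dR}}(N)$. This functor is exact, $\dim D_\sigma(N)=\rk N$, and $N^\dif_\sigma=D_\sigma(N)\otimes_E\cR^\dif_\sigma$.

If $V$ is de Rham and $M=D_{\mathrm{rig}}(V)$, there is a unique $N\in\cN$ with $N[1/t]=M[1/t]$, and
\begin{equation}\label{eq:hodge}
M_\sigma^\dif=\sum_i\Fil^iD_\sigma(N)\otimes t^{-i}\cR_\sigma^\dif.
\end{equation}
The morphisms $V\to V'$ are the morphisms $N\to N'$ which preserve these filtrations. For a regular de Rham character $\chi$ the groups $H^1_e$, $H^1_f$ and $H^1_g$ of $V(\chi)$ coincide, so by \cite[\S3]{BK} and \cite[\S2]{Nak}
\begin{equation}\label{eq:Hf}
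\begin{split}
H^1_f(L,V(\chi))&=\ker\big(H^1(M(\chi))\to H^1(M[1/t](\chi))\big)\\
&=\ker\big(H^1(M(\chi))\to{\textstyle\varprojlim_k}H^1(M(\chi)/t^k)\big).
\end{split}
\end{equation}

\section{Cohomology of $M/t_\sigma M$}

\subsection{Torsion modules}
The functor $P\mapsto P^\dif_\sigma$ is exact and fully faithful on torsion $(\varphi,\Gamma)$-modules killed by a power of $t_\sigma$. The cohomology of $P$ is the $\Gamma_\cyc$-cohomology of $P_\sigma^\dif$. It can be computed at any large finite level $n$, also in affinoid families; see \cite{Liu} and \cite[\S3.2]{KPX}. By Sen theory, $P$ is a successive extension of modules $\cR(\delta)/t_\sigma$, and the class of such a module depends only on $w_\sigma(\delta)$.

\begin{lem}\label{lem:torsion}
The sheaf $\cH_X(\cR(\delta)/t_\sigma)$ is a line bundle on the smooth hypersurface $w_\sigma=-w_\sigma(\delta)$. On torsion modules, $\cH^0_X=\cH^2_X=0$ and $\cH_X$ is exact and faithful.
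\end{lem}
\begin{proof}
Work over an affinoid $\operatorname{Sp}A\subset X$ at a large level $n$. The twist of $\cR(\delta)/t_\sigma$ gives an invertible $L(\mu_{p^n})\otimes_{L,\sigma}A$-module. If $\gamma$ generates $\Gal(L(\mu_{p^\infty})/L(\mu_{p^n}))$, then $\gamma-1$ acts on it as a unit times $w_\sigma+w_\sigma(\delta)$. So the kernel is zero, and Galois descent turns the cokernel into a line bundle. The rest follows by d\'evissage.
\end{proof}

\subsection{Universal norms}
The next proposition adapts the argument of \cite{Ber05} to families.

\begin{prop}\label{prop:norms}
Let $\ell\colon M^\dif_\sigma\to M'^{\,\dif}_\sigma$ be linear and $\Gamma_\cyc$-equivariant, and let $\ell_k\colon M\to M'/t_\sigma^k$ be the induced morphisms. There is a saturated $(\varphi,\Gamma)$-submodule $M_\ell\subset M$ such that $\ell$ kills $(M_\ell)^\dif_\sigma$, and every global section of $\cH_X(M)$ killed by all $\ell_k$ lies in $\cH_X(M_\ell)$.
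\end{prop}
\begin{proof}
Put $M_\ell=\{m\in M:\ell(\iota_{n,\sigma}(m))=0\text{ for }n\gg0\}$. This submodule is saturated, and it is stable under $\varphi$ and $\Gamma_\cyc$ by \eqref{eq:iota}. The ring $\cR$ is a finite product of B\'ezout domains, permuted transitively by $\varphi$. So $M_\ell$ is a $(\varphi,\Gamma)$-submodule. Its formation commutes with twists and with finite extensions of $E$.

Let $\nu$ be a section killed by all $\ell_k$. By Lemma \ref{lem:torsion} it lies in $\cH_X(\ker\ell_k)$ for every $k$. For $\delta\in X$, its restriction to $\delta\cW_\cyc$ is an element $m\in M(\delta)^{\psi=1}$ which lies in every $(\ker\ell_k)(\delta)$. The elements $y_n=\ell(\iota_{n,\sigma}(m))$ are defined for $n\geq n_0$, and for each $k$ they are divisible by $t^k$ when $n$ is large. By \eqref{eq:iota} we have $y_n=p^{-1}\operatorname{Tr}(y_{n+1})$. Hence $y_n=0$ for all $n\geq n_0$, and $m\in M_\ell(\delta)$.

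Thus the image of $\nu$ in $\cH_X(M/M_\ell)$ specialises to zero in every $H^1((M/M_\ell)(\delta))$. It vanishes by Lemma \ref{lem:reflexive}.
\end{proof}

\subsection{Local components}\label{sec:local}
In this subsection $d\geq3$ and $\cH=\cH_\cW$. For $N\in\cN$ put $\bH(N)=F\otimes_\cD\cH(N)(\cW)$. This is an exact functor, and $\bH(N)$ contains the sections of all $\cH(t^jN)$. For $k=-j_\sigma$, Lemma \ref{lem:torsion} gives an exact sequence
\begin{equation}\label{eq:step}
0\to\cH(t_\sigma t^jN)\to\cH(t^jN)\to D_\sigma(N)\otimes_E\omega_{\sigma,k}\to\cH^2(t_\sigma t^jN).
\end{equation}
Here $\omega_{\sigma,k}$ is a line bundle on $Y_{\sigma,k}$ which depends neither on $N$ nor on the $j_\tau$ with $\tau\neq\sigma$. The last term has finite support. By the proof of Lemma \ref{lem:reflexive} it vanishes if $\sum j_\tau\ll0$.

Fix $Y=Y_{\sigma,k}$ and put $w=w_\sigma-k$. The localisation $\cD_{(w)}$ is a discrete valuation ring with residue field $F_Y=\Frac\cO(Y)$. By \eqref{eq:step}, the sheaves $\cH(t^jN)$ define only two $\cD_{(w)}$-lattices in $\bH(N)$: a lattice $\fL^+_Y$ for $j_\sigma\leq-k$ and a lattice $\fL^-_Y$ for $j_\sigma>-k$. After trivialising $\omega_{\sigma,k}$ generically, we have
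$$w\fL_Y^+\subset\fL_Y^-\subset\fL_Y^+,\qquad \fL^+_Y/\fL^-_Y=D_\sigma(N)\otimes_EF_Y.$$

\begin{defn}
Let $\cA(N,N')$ be the $\cD$-module of maps $f\colon\cH(N)\to\cH(N')$ which respect all lattices $\fL_Y^\pm$. By reflexivity, it is equivalent to ask that $f$ map $\cH(t^jN)$ into $\cH(t^jN')$ for all $j$. Through \eqref{eq:step} with $\sum j_\tau\ll0$, such an $f$ induces on each $Y_{\sigma,k}$ an analytic function with values in $\Hom_E(D_\sigma(N),D_\sigma(N'))$. The resulting function $f_\sigma$ on $\bigcup_kY_{\sigma,k}$ is the \textbf{local component} of $f$ at $\sigma$.
\end{defn}

The module $\cA(N,N')$ is closed in the coadmissible module $\Hom(\cH(N),\cH(N'))$. So it is coadmissible \cite[Lemma 3.6]{ST03}, and we also regard it as a coherent sheaf.

For $j\in J$, the pull-back of $\cH(t^iN)$ under translation by $x^j$ is $\cH(t^{i+j}N)$. This gives semilinear actions of $J$ on $\bH(N)$ and on $\cA(N,N')$, with
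\begin{equation}\label{eq:equiv}
(jf)_\sigma(\chi)=f_\sigma(\chi x^j).
\end{equation}

\begin{prop}\label{prop:BK}
Let $M,M'$ come from de Rham representations, and let $N,N'\in\cN$ be attached to them. Every Bloch--Kato map $f\colon\cH(M)\to\cH(M')$ lies in $\cA(N,N')$. Along $Y_{\sigma,k}$, its component $f_\sigma$ maps $\Fil^k$ into $\Fil^k$.
\end{prop}
\begin{proof}
Let $\fL$ be the lattice of $\cH(M)$ at $Y=Y_{\sigma,k}$. By \eqref{eq:hodge} it lies between $\fL_Y^-$ and $\fL_Y^+$, and $\fL/\fL^-_Y=\Fil^kD_\sigma(N)\otimes F_Y$. For $a$ large in terms of $k$, consider
$$\mathcal K=\ker\big(\cH(M)|_Y\to\cH(t_\sigma^{-a}M)|_Y\big),\qquad \mathcal I=\operatorname{im}\big(\cH(t_\sigma^aM)|_Y\to\cH(M)|_Y\big).$$
Their generic fibres are $w\fL^+_Y/w\fL$ and $\fL^-_Y/w\fL$. Outside a proper analytic subset of $Y$, their fibres are the corresponding kernel and image in $H^1(M(\chi))$.

Let $\chi\in Y$ be regular and de Rham. If $w_\tau(\chi)\ll0$ for all $\tau\neq\sigma$, then only $t_\sigma^{-a}M/M$ contributes to $H^0(M[1/t](\chi)/M(\chi))$. So the kernel is $H^1_f$, by the first line of \eqref{eq:Hf}. If $w_\tau(\chi)\gg0$ for all $\tau\neq\sigma$, then only $M/t_\sigma^aM$ contributes to the limit in the second line, so the image is $H^1_f$. Both sets of characters are Zariski dense in $Y$ by Lemma \ref{lem:dense}.

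Hence $f$ respects $\mathcal K$ and $\mathcal I$ generically, so it respects $\fL_Y^\pm$. The sheaves $\cH(M)$ and $\cH(N)$ agree outside finitely many of the $Y_{\sigma,k}$, so $f\in\cA(N,N')$ by reflexivity. The last claim holds because $f$ respects $\fL$.
\end{proof}

Let $\cP^+$ be the set of regular de Rham characters with all weights $>0$, and $\cP^-$ the set of those with all weights $\leq0$. For $\chi\in\cP^+$ the map $H^0(N[1/t](\chi)/N(\chi))\to H^1(N(\chi))$ is injective. For $\chi\in\cP^-$ and $a\gg0$ the map $H^1(N(\chi))\to H^1(N(\chi)/t^a)$ is surjective. All these spaces have dimension $d\cdot\rk N$, so both maps are bijective. We obtain a $\Sigma$-grading, functorial in $N$,
\begin{equation}\label{eq:grading}
H^1(N(\chi))=\bigoplus_\sigma H_\sigma(\chi),\qquad H_\sigma(\chi)=D_\sigma(N)\otimes(\text{a line})\qquad(\chi\in\cP^\pm).
\end{equation}
For $k>0$, the lattice of $\cH(N)$ at $Y=Y_{\sigma,k}$ is $\fL_Y^-$, and $w\fL^+_Y/w\fL^-_Y$ specialises to $H_\sigma(\chi)$ on $Y\cap\cP^+$. For $k\leq0$ the lattice is $\fL^+_Y$, and $\fL_Y^-/w\fL_Y^+$ specialises to $\bigoplus_{\tau\neq\sigma}H_\tau(\chi)$ on $Y\cap\cP^-$. So every $f\in\cA(N,N')$ preserves the grading and acts on $H_\sigma(\chi)$ through $f_\sigma(\chi)$. The action of $j\in J$ identifies the gradings at $\chi$ and $\chi x^j$ when both points lie in $\cP^+$ or both lie in $\cP^-$.

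\section{The Mellin transform}

A \textbf{difference sheaf} is a coherent sheaf $\mathcal F$ on $\cT$ with commuting maps $t_\sigma\colon x_\sigma^*\mathcal F\to\mathcal F$. Difference sheaves form an abelian category. The morphisms $M(x_\sigma)\to M$ make $\cH(M)=\cH_\cT(M)$ an object of it, also when $M$ is torsion.

\begin{lem}\label{lem:fftorsion}
The functor $\cH$ is fully faithful on modules killed by a power of $t_\sigma$.
\end{lem}
\begin{proof}
The functor is exact. By induction on the length and the five lemma, it suffices to show that it is bijective on $\Hom$ and injective on $\operatorname{Ext}^1$ between the simple objects $\cR(\delta)/t_\sigma$.

Non-isomorphic simple objects give sheaves with disjoint supports. The $t_\tau$ with $\tau\neq\sigma$ are isomorphisms on $\cH(\cR(\delta)/t_\sigma)$. So after a translation, an endomorphism of this sheaf is a function on $\{w_\sigma=0\}\subset\cT$ which is invariant under these $x_\tau$. Such a function is determined by a linear form on the compactly supported functions on $L^\times$ which are locally power series in the $\tau(x)$, $\tau\neq\sigma$. Invariance says that the form kills the multiples of each $\tau(x)-1$. As $d\geq2$, these generate the ideal of the point $1$. So the endomorphism is a constant.

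Let $P$ be an extension of two simple objects, of Sen weights $c$ and $c'$, such that $\cH(P)$ splits. Then $t_\sigma$ is zero on $\cH(P)$, so $t_\sigma P=0$ by faithfulness. The Sen operator $\Theta$ is thus an endomorphism of $P$. If $c\neq c'$, it splits $P$. Suppose $c=c'$. The Lie algebra of $\Gamma_\cyc$ acts trivially on cohomology, so $\Theta-c$ induces $-(w_\sigma+c)$ on $\cH(P)$. This is zero because $\cH(P)$ splits. Hence $\Theta=c$, and $P$ splits by Hilbert's Theorem 90.
\end{proof}

\begin{thm}\label{thm:mellin}
For $d\geq2$ and all $(\varphi,\Gamma)$-modules $M,M'$, every morphism of difference sheaves $f\colon\cH(M)\to\cH(M')$ comes from a unique morphism $M\to M'$.
\end{thm}
\begin{proof}
Uniqueness holds because $\cH$ is exact outside a discrete set and multiplies ranks by $d$.

Fix $\sigma$. The map $f$ sends $\cH(t_\sigma^kM)$ into $\cH(t_\sigma^kM')$. The quotient $\cH(M)/\cH(t_\sigma^kM)$ agrees with $\cH(M/t_\sigma^k)$ outside a discrete set, and $\cH(M'/t_\sigma^k)$ has depth $d\geq2$ along its support. So $f$ induces a unique morphism $\cH(M/t^k_\sigma)\to\cH(M'/t_\sigma^k)$. By Lemma \ref{lem:fftorsion} we obtain compatible morphisms $M/t_\sigma^k\to M'/t_\sigma^k$. Such a system is defined at a finite level \cite[\S3]{Fon}, so it comes from an equivariant map $u\colon M_\sigma^\dif\to M'^{\,\dif}_\sigma$.

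Apply Proposition \ref{prop:norms} to $M\oplus M'$ and $\ell(m,m')=u(m)-m'$. We obtain a submodule $P\subset M\oplus M'$ such that $\cH(P)$ contains the graph of $f$. The projection $P\to M$ is injective, because $P_\sigma^\dif$ lies in the graph of $u$. It is surjective on $\cH$. So $M/P$ is torsion and $\cH(M/P)$ has discrete support, which forces $M/P=0$ by Lemma \ref{lem:torsion}. Thus $P$ is the graph of a morphism inducing $f$.
\end{proof}

\section{Interpolation of local components}

In this section $d\geq5$, and we use the notation of Section \ref{sec:local}.

\subsection{Separately analytic functions}

\begin{lem}\label{lem:cross}
Let $\Phi$ be a function on the de Rham points of $\cW$ with positive weights. Suppose that, for every $\rho\in\Sigma$ and $c\in\Z_{>0}^{\Sigma\setminus\{\rho\}}$, it agrees on the curve $Y_{\Sigma\setminus\{\rho\},c}$ with an analytic function $\Phi_{\rho,c}$. Suppose also that, for each $r$, the $\Phi_{\rho,c}$ are bounded on $\cW_r$ independently of $c$. Then $\Phi$ is the restriction of an element of $\cD$.
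\end{lem}
\begin{proof}
Put $R_n=|p|^2/\max\{|\sigma(y)|:\sigma\in\Sigma,\ y\in p^n\Gamma\}$. It tends to infinity, and we take $n$ large. For $|k|\leq R_n$ the series $e_k=\exp(\sum k_\sigma\sigma)$ is a character of $p^n\Gamma$, and all extensions of these characters to $\Gamma$ lie in one $\cW_r$. For $\gamma\in\Gamma$ and $k\in\Z^\Sigma_{>0}$ put
$$G_\gamma(k)=p^{-nd}\sum_{\chi|_{p^n\Gamma}=e_k}\chi(\gamma)^{-1}\Phi(\chi).$$
By hypothesis, $G_\gamma$ extends in each single variable to an analytic function on $|k_\rho|\leq R_n$, bounded by a constant $C_n$ which is independent of the other variables.

For $a\in\Z_{\geq0}^\Sigma$ let $m_a$ be the $a$-th iterated difference of $G_\gamma$ at $(1,\dots,1)$. The difference of order $a_\rho$ kills the monomials $k_\rho^i$ with $i<a_\rho$, and all differences have integer coefficients. So $|m_a|\leq C_nR_n^{-a_\rho}$ for every $\rho$, and hence
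$$|m_a|\leq C_nR_n^{-(\sum a_\sigma)/d}.$$
The Newton series $\sum_am_a\prod_\sigma\binom{k_\sigma-1}{a_\sigma}$ therefore extends $G_\gamma$ analytically to $|k|\leq|p|^2R_n^{1/d}$.

Given $r$, take $n$ so large that every $\chi\in\cW_r$ has its weights in this polydisc and restricts to $e_{w(\chi)}$ on $p^n\Gamma$. Then $\sum_{\gamma}\chi(\gamma)G_\gamma(w(\chi))$, summed over representatives of $\Gamma/p^n\Gamma$, is analytic on $\cW_r$. It agrees with $\Phi$ by Fourier inversion. By density these functions glue as $r$ tends to $1$.
\end{proof}

\begin{lem}\label{lem:trace}
For $f\in\cA(N,N)$ and $\sigma\in\Sigma$ there is $\theta_\sigma(f)\in F$ which agrees with $\tr f_\sigma$ on $\cP^+$.
\end{lem}
\begin{proof}
The characteristic polynomial of $f$ has coefficients in $\cD$, and it kills every $f_\tau$. So the $\tr f_\tau$ are bounded on $Y_{\tau,k}\cap\cW_r$ independently of $k$. Let $b_0$ be a non-zero polynomial in $s=\sum w_\tau$ which vanishes at the points that are not regular. We apply Lemma \ref{lem:cross} to $\Phi=b_0\tr f_\sigma$. For $\rho\neq\sigma$ the curve lies in some $Y_{\sigma,k}$, where $\Phi$ is analytic. For $\rho=\sigma$, the grading \eqref{eq:grading} shows that $\Phi$ agrees with the analytic function $b_0(\tr f-\sum_{\tau\neq\sigma}\tr f_\tau)$.
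\end{proof}

\subsection{One local component suffices}

\begin{prop}\label{prop:irred}
If $N\in\cN$ is absolutely simple, then $\bH(N)$ has no $J$-stable $F$-subspace other than $0$ and $\bH(N)$.
\end{prop}
\begin{proof}
Let $U\neq0$ be stable and fix $\sigma$. For $Y=Y_{\sigma,k}$ let $U_Y$ be the image of $U\cap\fL_Y^+$ in $D_\sigma(N)\otimes F_Y$. It is stable under $J_{\{\sigma\}}$, so its reduced echelon basis has invariant entries. By Lemma \ref{lem:constants} there is a subspace $U_0\subset D_\sigma(N)\otimes F_0$ with $U_Y=U_0\otimes F_Y$ for all $k$.

Suppose that $U_0$ is a proper subspace. It is then killed by a non-zero form $\sum_{i=1}^m\ell_i\otimes\lambda_i$, with $\lambda_i\in\cO(\cW_0)$ and linearly independent $\ell_i\in D_\sigma(N)^\vee$. Put $\ell=(\ell_i)\colon D_\sigma(N^m)\to E=D_\sigma(\cR)$. For a global section $\nu$ of $\cH(N)$ lying in $U$, the section $(\lambda_i\nu)_i$ of $\cH(N^m)$ is killed by the morphisms $N^m\to\cR/t_\sigma^k$ induced by $\ell$. Indeed, $\cH(\cR/t_\sigma^k)$ is a sum of line bundles on the $Y_{\sigma,-a}$ with $0\leq a<k$, and the image vanishes generically on each of them. By Proposition \ref{prop:norms}, the section lies in $\cH((N^m)_\ell)$. Now $(N^m)_\ell=N\otimes Q$ for a subspace $Q\subset E^m$, and $Q=0$ because the $\ell_i$ are independent. So $\nu=0$, a contradiction.

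Hence $\fL_Y^+=(U\cap\fL_Y^+)+\fL_Y^-$ for all $Y$. Multiplying by $w$, we see that the image of $U\cap\fL_Y^-$ in $\fL^-_Y/w\fL^-_Y$ contains $w\fL^+_Y/w\fL^-_Y$. Choose $\chi\in\cP^+$ at which $U$ defines a subbundle of $\cH(N)$. Its fibre contains every $H_\sigma(\chi)$, so $U=\bH(N)$.
\end{proof}

\begin{prop}\label{prop:inj}
For $N,N'\in\cN$, the sheaf $\cA=\cA(N,N')$ is locally free. If $\sigma\in S$ and $|S|\leq2$, then $f\mapsto f_\sigma$ is generically injective on $\cA|_{Y_{S,c}}$ for every $c$.
\end{prop}
\begin{proof}
The sheaf $\cA$ is torsion-free, so it is locally free outside a $J$-stable analytic set of codimension at least two. This set is empty by Lemma \ref{lem:constants}(2) with $S=\emptyset$. By Lemma \ref{lem:constants}(1) and \eqref{eq:equiv}, it remains to prove:
\begin{itemize}
\item[$(*)$] If $f_1,\dots,f_m\in F\otimes\cA$ are independent over $F$, then the $(f_i)_\sigma(\chi)$ are linearly independent for almost all $\chi\in\cP^+$.
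\end{itemize}

A finite-dimensional $F$-vector space has well-defined fibres at almost all points. Let $\cS$ be the category of such spaces with a $\Sigma$-grading of the fibre at almost all $\chi\in\cP^+\cup\cP^-$. Its morphisms are the linear maps which are graded at almost all of these points. It is abelian, and its objects have finite length. By \eqref{eq:grading}, $\bH$ is an exact functor from $\cN$ to $\cS$. We claim that
$$\Hom_\cS(\bH(N),\bH(N'))=F\otimes\cA(N,N').$$
The inclusion $\supset$ was noted after \eqref{eq:grading}. Conversely, scale a morphism $f$ of $\cS$ so that it maps $\cH(N)$ to $\cH(N')$. By Lemma \ref{lem:dense}, the points at which $f$ is graded are Zariski dense in all but finitely many $Y_{\sigma,k}$. At those hypersurfaces $f$ respects $\fL^\pm_Y$, by the description following \eqref{eq:grading}. Multiplying $f$ by the equations of the remaining ones gives an element of $\cA$.

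Suppose first that $N$ and $N'$ are absolutely simple. The action of $J$ permutes the $\cS$-subobjects of $\bH(N)$, so the socle is $J$-stable. By Proposition \ref{prop:irred}, $\bH(N)$ is semisimple in $\cS$, and so is $\bH(N')$. Hence
$$A=F\otimes\cA(N\oplus N',N\oplus N')$$
is a semisimple $F$-algebra. Lemma \ref{lem:trace} gives a symmetric $F$-bilinear form $(f,g)\mapsto\theta_\sigma(fg)$ on $A$, which is $J$-equivariant by \eqref{eq:equiv}. Its radical is a two-sided ideal, generated by a $J$-invariant central idempotent $e$. By Proposition \ref{prop:irred}, $e$ is $0$ or $1$ on each of $\bH(N)$ and $\bH(N')$. Then $\theta_\sigma(e)$ is the sum of the ranks of those of $N,N'$ for which it is $1$. As $\theta_\sigma(e)=0$, we get $e=0$. So the Gram determinant of a basis of $A$ is a non-zero element of $F$, which gives $(*)$.

In general, filter $N$ and $N'$ with absolutely simple quotients $N_a$ and $N_b'$. Filter the spaces of linear maps as before Lemma \ref{lem:devissage}, and choose an adapted basis of $F\otimes\cA$. Its leading terms are morphisms $\bH(N_a)\to\bH(N'_b)$ in $\cS$, and those belonging to the same $(a,b)$ are independent. Their $\sigma$-components are independent at almost all $\chi\in\cP^+$ by the simple case. They are the leading terms of the $\sigma$-components of the basis, so $(*)$ follows.
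\end{proof}

\subsection{Comparison of the embeddings}

\begin{lem}\label{lem:tame}
Let $f\in\cA=\cA(N,N')$, let $\tau\neq\rho$ and let $r<1$. Then $f_\tau$ is bounded on $Y_{\Sigma\setminus\{\rho\},c}\cap\cW_r$ independently of $c$.
\end{lem}
\begin{proof}
Enlarge $r$ so that $\cW_r$ is $J$-stable. The group $J$ has finitely many orbits on the set of all $c$. By \eqref{eq:equiv} it suffices to fix $c$ and to bound the sections $jf$, $j\in J$, on $C=Y_{\Sigma\setminus\{\rho\},c}\cap\cW_r$. Vector bundles on a closed polydisc are free \cite{Lut}. In a basis of $\cA(\cW_r)$, the action of $J$ is given by matrices $C_j$ with
$$C_{i+j}(\chi)=C_i(\chi)\,C_j(\chi x^i).$$
We must bound the $C_j$ on $C$.

For each $\upsilon\neq\rho$ choose a non-zero $j_\upsilon\in J$ supported on $\{\upsilon,\rho\}$, and an embedding $\upsilon'\notin\{\upsilon,\rho\}$. The affinoid $Y'=Y_{\upsilon',c_{\upsilon'}}\cap\cW_r$ is stable under $j_\upsilon$. On it, the matrix $\alpha$ of $g\mapsto g_{\upsilon'}$ satisfies $\alpha(\chi)C_j(\chi)=\alpha(\chi x^j)$ for $j\in\Z j_\upsilon$. By Proposition \ref{prop:inj}, $\alpha$ is an injective map of finite free $\cO(Y')$-modules, hence a closed embedding. Since $x^{p^nj_\upsilon}$ tends to $1$, it follows that $C_{p^nj_\upsilon}$ tends to $1$ on $Y'$.

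Replace $j_\upsilon$ by a multiple such that $|C_{j_\upsilon}-1|<1$ on $Y'$. By compactness this also holds on a tube $\{|w_{\upsilon'}-c_{\upsilon'}|\leq\varepsilon\}$ in $\cW_r$. The tube is stable under $j_\upsilon$, so $|C_j|\leq1$ on it for all $j\in\Z j_\upsilon$.

For small $\varepsilon$, the neighbourhood $U=\{\chi\in\cW_r:|w_\upsilon-c_\upsilon|\leq\varepsilon\text{ for all }\upsilon\neq\rho\}$ of $C$ lies in all these tubes. After passing to further multiples, it is stable under all $j_\upsilon$. Then $|C_j|\leq1$ on $U$ for $j$ in the group generated by the $j_\upsilon$. This group has finite index in $J$, so the cocycle relation bounds all $C_j$ on $U$.
\end{proof}

\begin{prop}\label{prop:interp}
Let $f\in\cA(N,N')$ and $\sigma\in\Sigma$. There are $0\neq b\in\cO(\cW_0)$ and $\Phi\in\cD\otimes_E\Hom_E(D_\sigma(N),D_\sigma(N'))$ such that $bf_\sigma=\Phi$ on every $Y_{\sigma,k}$.
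\end{prop}
\begin{proof}
Write $Q_\tau=\Hom_E(D_\tau(N),D_\tau(N'))$. Let $\tau\neq\sigma$, $S=\{\sigma,\tau\}$ and $Y=Y_{S,0}$. The pairs $(g_\tau,g_\sigma)$ with $g\in\cA$ span a $J_S$-stable subspace of $(Q_\tau\oplus Q_\sigma)\otimes\Frac\cO(Y)$. It is defined over $F_0$ by Lemma \ref{lem:constants}, and it projects injectively to the first factor by Proposition \ref{prop:inj}. So it lies in the graph of an $F_0$-linear map.

Clearing denominators for all $\tau$, we find $0\neq b\in\cO(\cW_0)$ and $\beta_\tau\in\cO(\cW_0)\otimes\Hom(Q_\tau,Q_\sigma)$ with $bg_\sigma=\beta_\tau(g_\tau)$ on $Y$ for all $g\in\cA$. Both $b$ and $\beta_\tau$ are $J$-invariant. By \eqref{eq:equiv} and Lemma \ref{lem:constants}(1), the relation holds on every $Y_{S,c}$. Put $\beta_\sigma=b$.

Thus, for every $\tau$ and $k$, the function $bf_\sigma$ agrees at the de Rham points of $Y_{\tau,k}$ with the analytic function $\beta_\tau(f_\tau)$. A curve $Y_{\Sigma\setminus\{\rho\},c}$ lies in such a hypersurface for any $\tau\neq\rho$, and Lemma \ref{lem:tame} provides the bounds needed in Lemma \ref{lem:cross}. We obtain $\Phi\in\cD\otimes Q_\sigma$ which agrees with $bf_\sigma$ at the de Rham points of positive weights. By density, $\Phi=\beta_\tau(f_\tau)$ on $Y_{\tau,k}$ for $k>0$. So $\Phi=bf_\sigma$ at every de Rham point with at least one positive weight. These points are dense in every $Y_{\sigma,k}$.
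\end{proof}

\begin{thm}\label{thm:analytic}
For $d\geq5$ and $N,N'\in\cN$ we have $\cA(N,N')=\cD\otimes_E\Hom(N,N')$.
\end{thm}
\begin{proof}
Let $f\in\cA(N,N')$. By Proposition \ref{prop:interp} we can write $bf_\sigma=\sum_{i=1}^m\lambda_iu_i$, with $\lambda_i\in\cD$ independent over $E$ and $u_i\colon D_\sigma(N)\to D_\sigma(N')$. Define
$$\ell\colon D_\sigma(N^m\oplus N')\to D_\sigma(N'),\qquad(v_1,\dots,v_m,v')\mapsto\sum_iu_i(v_i)-v',$$
and let $P=(N^m\oplus N')_\ell\in\cN$. For every global section $\nu$ of $\cH(N)$, the section $(\lambda_1\nu,\dots,\lambda_m\nu,bf(\nu))$ is killed by all $\ell_k$. By Proposition \ref{prop:norms} it lies in $\cH(P)$.

The projection $D_\sigma(P)\to D_\sigma(N)^m$ is injective, because $D_\sigma(P)\subset\ker\ell$. Take $\sigma$-components of the above sections at $\chi\in\cP^-$. This shows that the image of the projection contains, after extension of scalars, all vectors $(\lambda_i(\chi)v)_i$. The $\lambda_i$ are independent and $\cP^-$ is Zariski dense, so the projection is surjective. Hence $P$ is the graph of a morphism $(h_i)\colon N^m\to N'$, and $bf=\sum\lambda_ih_i$.

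So $f\in F\otimes\Hom(N,N')$. For $\chi$ outside a finite set, the functor $H^1(-(\chi))$ is exact and faithful on the objects of $\cN$ built from the simple factors of $N$ and $N'$. By Lemma \ref{lem:devissage}, a basis of $\Hom(N,N')$ gives independent maps on the fibres at such $\chi$. The coefficients of $f$ in this basis are therefore holomorphic outside a finite set, and hence lie in $\cD$. The opposite inclusion is clear.
\end{proof}

\section{Bounded classes and the Hodge filtration}\label{sec:bounded}

\subsection{An estimate near the boundary}
In this subsection the base field is $\Q_p$, and $\cR$ is the Robba ring in the variable $z$, with $\varphi(z)=(1+z)^p-1$. Let $V,V'$ be representations of $G_{\Q_p}$, with overconvergent modules $D^\dagger,D'^\dagger$, and let $M,M'$ be their extensions to $\cR$. Fix a connected component $\Omega$ of the character variety of $\Z_p^\times$. We replace all $\Z_p^\times$-modules by their $\Omega$-components.

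We recall three facts from \cite{CC}, \cite[\S V.1]{Col} and \cite[\S\S4.3--4.4]{KPX}. The classical Iwasawa cohomology of $V$ is $(D^\dagger)^{\psi=1}$, of rank $\dim V$ over the bounded functions on $\Omega$. Its extension of scalars to $\cO(\Omega)$ is $M^{\psi=1}$. Finally, $1-\varphi$ identifies $M^{\psi=0}$ with the extension of scalars of $M^{\psi=1}$ to the Robba ring of $\Omega$.

\begin{prop}\label{prop:bounded}
Let $h_1,\dots,h_m\colon M\to t^{-a}M'$ be $E$-linearly independent morphisms, and let $\mu_i\in\cO(\Omega)$. Suppose that $f=\sum\mu_ih_i$ maps a submodule of full rank of $(D^\dagger)^{\psi=1}$ into $(D'^\dagger)^{\psi=1}$. Then the $\mu_i$ are bounded.
\end{prop}
\begin{proof}
Applying $1-\varphi$, we find a basis $\mathbf c$ of $M^{\psi=0}$ over the Robba ring of $\Omega$ such that $\mathbf c$ lies in $D^\dagger$ and $f(\mathbf c)$ lies in $D'^\dagger$. Choose bases $\mathbf e,\mathbf e'$ of \'etale lattices in $D^\dagger,D'^\dagger$, and write $\varphi(\mathbf e)=\mathbf eP$. An \'etale lattice of rank one has a basis on which $\varphi$ acts by a constant, so we may assume $\det P\in o_E^\times$.

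Choose $r\in p^\Q$ close to $1$, such that all these data are defined on $r\leq|z|<1$ and $t$ has no zero on $|z|=r$. Put $I=[r,r^{1/p}]$, $I_n=I^{1/p^n}$ and $\gamma_n=\exp(p^n)\in\Z_p^\times$. The annuli $\Omega_n=\{\chi\in\Omega:|\chi(\gamma_n)-1|\in I\}$ are adjacent and approach the boundary of $\Omega$. Below, $n$ is large and all bounds are uniform in $n$.

\emph{Step 1: bases on the annuli.} Before passing to $\Omega$-components we have
$$(M^{I_n})^{\psi=0}=\bigoplus_{g\in(\Z/p^n)^\times}g\big((1+z)\varphi^n(M^I)\big).$$
On the summand $g=1$, the element $\gamma_n-1$ acts through the operator
$$G_n=(1+z)^{(\gamma_n-1)/p^n}\gamma_n-1$$
on $M^I$. It tends to $z$ in operator norm, on $I$ and on both boundary circles. Hence $\|G_n^k-z^k\|\leq\varepsilon_n|z^k|_I$ for all $k\in\Z$, with $\varepsilon_n\to0$. So the map $(u_i)\mapsto\sum u_i(G_n)e_i$ from $(\cR^I)^{\dim V}$ to $M^I$ tends to the isomorphism $(u_i)\mapsto\sum u_i(z)e_i$.

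It follows that $\mathbf b_n=(1+z)\varphi^n(\mathbf e)$ is a basis of $(M^{I_n})^{\psi=0}$ over $\cO(\Omega_n)$. For any fixed matrix $Q$ over $I$, or over a boundary circle,
\begin{equation}\label{eq:approx}
(1+z)\varphi^n(\mathbf eQ)=\mathbf b_n\big(Q(\gamma_n-1)+o(1)\big).
\end{equation}
Define $\mathbf b'_n$ in the same way, and write $\mathbf c=\mathbf b_nC_n$ and $f(\mathbf c)=\mathbf b'_nC'_n$.

\emph{Step 2: $C_n$ and $C_n'$ are bounded.} The component of $c\in(D^\dagger)^{\psi=0}$ in the summand $g$ is given by $\psi^n((1+z)^{-1}g^{-1}c)\in M^I$. For the Gauss norms in the basis $\mathbf e$ we have
$$|\psi(y)|_1\leq|y|_1,\qquad|\psi(y)|_r\leq\mathrm{const}\cdot|y|_{r^{1/p}}\leq\mathrm{const}\cdot|y|_r^{1/p}|y|_1^{1-1/p}.$$
The orbit of $c$ is bounded, so these components are bounded independently of $n$ and $g$. By Step 1, $C_n$ is bounded. The same argument applies to $C_n'$.

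\emph{Step 3: $C_n^{-1}$ is bounded for the Gauss norms.} On the circle $\Omega_n\cap\Omega_{n+1}$, formula \eqref{eq:approx} gives $\mathbf b_{n+1}=\mathbf b_n(P(\gamma_n-1)+o(1))$. The determinant of this matrix is $\det P\cdot(1+o(1))$. In particular a fixed $\mathbf b_{n_0}$ stays independent on all later annuli. Since $\mathbf c$ spans $M^{\psi=0}$, this gives $\det C_n\neq0$. It also shows that $\det C_n$ and $\det C_{n+1}$ have the same norm and the same dominant terms on the common circle. So the functions $\log|\det C_n|$ of the logarithm of the radius glue to one convex function on a bounded interval. Such a function is bounded below. With Step 2 this bounds $C_n^{-1}$.

\emph{Step 4.} Let $H_i$ be the matrix of $h_i$ on the circle $|z|=r$, where $t$ is invertible. On the inner circle of $\Omega_n$, formula \eqref{eq:approx} for $M'$ gives
$$\sum_i\mu_i\big(H_i(\gamma_n-1)+o(1)\big)=C'_nC_n^{-1}.$$
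The $h_i$ are $\Z_p^\times$-invariant and independent over $E=(\Frac\cR^{[r,r]})^{\Z_p^\times}$. So the $H_i$ are independent over $\Frac\cR^{[r,r]}$. The Gauss norm $|\cdot|_{(n)}$ of the inner circle is multiplicative, and $|u(\gamma_n-1)|_{(n)}=|u|_r$. Cramer's rule now gives
$$\max_i|\mu_i|_{(n)}\leq\mathrm{const}+o(1)\max_i|\mu_i|_{(n)}.$$
Hence the $\mu_i$ are bounded.
\end{proof}

\subsection{The main theorem}
We return to the base field $L$.

\begin{thm}\label{thm:main}
Let $d\geq5$ and let $T,T'$ be lattices in de Rham representations $V,V'$ of $G_L$. Then $\Lambda\otimes_{o_E}\Hom_{G_L}(T,T')$ maps isomorphically onto the module of Bloch--Kato maps $H^1_\Iw(T)\to H^1_\Iw(T')$.
\end{thm}
\begin{proof}
The image consists of Bloch--Kato maps, and injectivity follows from Lemma \ref{lem:devissage}. Let $f$ be a Bloch--Kato map. By Proposition \ref{prop:BK} and Theorem \ref{thm:analytic} we have $f=\sum\mu_ih_i$, where $\mu_i\in\cD$ and the $h_i$ form a basis of $\Hom(N,N')$. For $a$ large, the $h_i$ map $M$ into $t^{-a}M'$.

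Let $\chi_0\in\cW$ and restrict to the disc $\chi_0\cW_\cyc$. The image of $H^1_\Iw(T)$ in the cyclotomic Iwasawa cohomology of $V(\chi_0)$ has full rank, and $f$ maps it into that of $V'(\chi_0)$. By Shapiro's lemma we may apply Proposition \ref{prop:bounded} to the inductions of $V(\chi_0)$ and $V'(\chi_0)$ to $G_{\Q_p}$. So the $\mu_i$ are bounded on $\chi_0\cW_\cyc$.

By Proposition \ref{prop:BK}, the morphism $\sum\mu_i(\chi)h_i$ preserves $\Fil^kD_\sigma$ for $\chi\in Y_{\sigma,k}$. This hypersurface meets $\chi_0\cW_\cyc$ in infinitely many points. A non-zero bounded function on a disc over a finite extension of $\Q_p$ has only finitely many zeros. So $\sum\mu_i(\chi_0)h_i$ preserves $\Fil^kD_\sigma$ for all $\sigma$ and $k$, and lies in $\Hom_{G_L}(V,V')$. As $\chi_0$ was arbitrary, $f\in\cD\otimes\Hom_{G_L}(V,V')$. Since $\cD$ is faithfully flat over $\Lambda[1/p]$ \cite[Theorem 5.2]{ST03}, we get $f\in\Lambda[1/p]\otimes\Hom_{G_L}(V,V')$.

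It remains to remove denominators. Let $\varpi$ be a uniformiser of $E$, let $k=o_E/\varpi$ and let $K=\Frac k[[\Gamma]]$. For a finite $k[G_L]$-module $Q$, the group $H^0(L,Q\otimes k[[\Gamma]])$ vanishes, and $H^2(L,Q\otimes k[[\Gamma]])$ is finite by duality. So $\Phi(Q)=K\otimes H^1(L,Q\otimes k[[\Gamma]])$ is exact. It has dimension $d\cdot\dim Q$ by Tate's Euler characteristic formula, and $\Phi(T/\varpi)=K\otimes_\Lambda H^1_\Iw(T)$.

Let $e\geq0$ be minimal with $\varpi^ef\in\Lambda\otimes\Hom_{G_L}(T,T')$. If $e>0$, then $\varpi^ef$ reduces to a non-zero element of $K\otimes\Hom_{G_L}(T/\varpi,T'/\varpi)$ which induces zero on $\Phi$. This contradicts Lemma \ref{lem:devissage}.
\end{proof}

\begin{cor}\label{cor:all}
Let $K/\Q_p$ be any finite extension, and let $L/K$ be finite Galois with $[L:\Q_p]\geq5$; the case $L=K$ is allowed. Let $T,T'$ be lattices in de Rham representations of $G_K$. Then $T\cong T'$ if and only if there is a $\Gal(L_\infty/K)$-equivariant $\Lambda$-linear isomorphism $f\colon H^1_\Iw(T|_{G_L})\to H^1_\Iw(T'|_{G_L})$ such that $f$ and $f^{-1}$ are Bloch--Kato maps.
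\end{cor}
\begin{proof}
Given such an $f$, Theorem \ref{thm:main} shows that $f$ and $f^{-1}$ come from mutually inverse elements of $\Lambda\otimes\Hom_{G_L}(T,T')$ and $\Lambda\otimes\Hom_{G_L}(T',T)$. By injectivity, these are invariant under the diagonal action of $\Gal(L/K)$. The augmentation $\Lambda\to o_E$ turns them into mutually inverse $G_K$-equivariant maps. The converse is clear.
\end{proof}

\section{Towards fields of small degree}\label{sec:small}

Apart from arguments which need $d\geq3$, the hypothesis $d\geq5$ was used only to obtain \eqref{eq:five} for $|S|=2$. That statement also holds for quartic fields without a quadratic subfield, so Theorems \ref{intro:main} and \ref{intro:an} hold for these fields as well. For the remaining fields of degree $2$, $3$ or $4$, the group $J_S$ is too small for our comparison of two local components. We do not know whether Theorem \ref{intro:main} holds for them. Theorem \ref{thm:mellin} shows that the cohomology of all twists still determines the representation once the Lubin--Tate periods are given.

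\begin{thebibliography}{KPX14}
\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).
\bibitem[Ber05]{Ber05} L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005).
\bibitem[Ber08]{Ber08} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008).
\bibitem[BK90]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem[CC99]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999).
\bibitem[Col10]{Col} P.~Colmez, \emph{Repr\'esentations de $\mathrm{GL}_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).
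\bibitem[Din17]{Din} Y.~Ding, \emph{$\mathcal L$-invariants, partially de Rham families, and local-global compatibility}, Ann. Inst. Fourier \textbf{67} (2017).
\bibitem[Fon04]{Fon} J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques}, Ast\'erisque \textbf{295} (2004).
\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014).
\bibitem[Laz62]{Laz} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962).
\bibitem[Liu08]{Liu} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).
\bibitem[LS91]{LS} F.~Loeser and C.~Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991).
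\bibitem[L\"ut77]{Lut} W.~L\"utkebohmert, \emph{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math. Z. \textbf{152} (1977).
\bibitem[Nak14]{Nak} K.~Nakamura, \emph{Iwasawa theory of de Rham $(\varphi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu \textbf{13} (2014).
\bibitem[Pot13]{Pot} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).
\bibitem[SS26]{SS} M.~Schneider and R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin--Tate Iwasawa theory}, arXiv:2610.20445.
\bibitem[ST01]{ST01} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001).
\bibitem[ST03]{ST03} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).
\bibitem[SV15]{SV} P.~Schneider and O.~Venjakob, \emph{Coates--Wiles homomorphisms and Iwasawa cohomology for Lubin--Tate extensions}, arXiv:1511.04922.
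\bibitem[Sic69]{Sic} J.~Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$}, Ann. Polon. Math. \textbf{22} (1969).
\bibitem[Ste22]{Ste} R.~Steingart, \emph{Iwasawa cohomology of analytic $(\varphi_L,\Gamma_L)$-modules}, arXiv:2212.02275.
\end{thebibliography}
\end{document}
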